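\documentclass[12pt]{article}
\usepackage{a4, amsfonts, amssymb, latexsym, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\finpf}{\hfill$\Box$\bigskip}
\newcommand{\mcC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Gal}{\mathrm{Gal}}
\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF BENDING'S THEOREM ON\\[4pt]
CURVES OF GENUS 2 WITH $\sqrt2$ MULTIPLICATION}
\vspace{0.25in}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive Bending's universal family of curves of genus 2 with $\sqrt2$ multiplication by evaluating a constant function at two Weierstrass points, with no use of Torelli's theorem and no separate treatment of split jacobians.
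\end{abstract}

\section{Introduction}

Let $\mcC$ be a curve of genus $2$ over a subfield $K$ of $\C$. A {\em $\sqrt2$ multiplication} of its jacobian is an endomorphism $\varepsilon$ with $\varepsilon^2=[2]$. P. R. Bending found an explicit family which consists, up to isomorphism over $K$, of exactly those curves having a $\sqrt2$ multiplication that is defined over $K$ and fixed by the Rosati involution (\cite{bending}, Theorem 4.1).

Over $\C$, these curves were studied by G. Humbert~\cite{humbert} by means of Kummer surfaces, an approach extended by C. Birkenhake and H. Wilhelm~\cite{BW}. K. Hashimoto and Y. Sakai~\cite{HS} describe a versal family obtained from Poncelet quadrangles. A. Cowan, S. Frengley and K. Martin~\cite{CFM} obtain generic models, for this and other discriminants, from computations on Hilbert modular surfaces. The only proof we know of the full statement, which covers every curve and identifies the endomorphism, is Bending's. E. W. Howe (\cite{howe}, \S 4) refers to that proof and remarks that it extends to most fields of odd characteristic; we keep to Bending's setting.

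Bending's proof identifies the quotient of the jacobian by $\ker\varepsilon$. It uses the Richelot isogeny and its dual, with their effect on $2$-torsion and on polarisations. It develops a parallel theory for a quotient which is a product of elliptic curves, in order to exclude that case. It then applies Torelli's theorem, follows the Weierstrass points through the resulting isomorphism, and refers to computations in Ch.~3 of his thesis~\cite{thesis} for the equations of the family.

We give a derivation of the family which needs none of these steps. The action of $\varepsilon$ on differentials supplies the coordinates at the outset. The kernel of $\varepsilon$ splits the sextic into three quadratics $X^2-\alpha_iX+\beta_i$, and everything follows from the relation
\begin{equation}
\alpha_i\alpha_j-\beta_i\beta_j=4\qquad(i\neq j).\label{key}
\end{equation}
We prove (\ref{key}) by observing that two theta divisors pull back to the same four points of $\mcC$, so that a certain function on $\mcC$ is constant. Two one-line identities turn (\ref{key}) into Bending's equations. The Richelot isogeny enters only afterwards, to supply the explicit endomorphism, and the one property of it that we need is proved in \S~\ref{rich}.

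Several ingredients are borrowed. The Weil pairing argument of Lemma~\ref{tors} is Bending's, as is the use of differential matrices and transposed correspondences to recognise the endomorphism. The content of \S~\ref{rich} goes back to Richelot (see~\cite{BM} and~\cite{CF}, Ch.~9). Counting the $2$-torsion points on curves in the jacobian is Humbert's method, and I. Dolgachev and D. Lehavi~\cite{DL} study isogenies through the image of a theta divisor. Reading off branch points from tangents to theta divisors is also classical (see~\cite{GGG} for a modern use).

In what follows, $\overline K$ is the algebraic closure of $K$ in $\C$, and $i,j,k$ are the indices $0,1,2$ in some order.

\section{Jacobians of Curves and their Homomorphisms}\label{jac}

This section lists the textbook facts that we will use. They can be found in~\cite{LB}, Chs.~1, 2, 5 and 11, and, for the $2$-torsion, in~\cite{mumford}, Ch.~IIIa.

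Let $\mcC$ be the curve $Y^2=F(X)$, where $F$ is a sextic with distinct zeros, and let $J$ be its jacobian. The Abel--Jacobi map
\[[M-N]\mapsto(u_1,u_2)=\int_N^M\left(\frac{dx}{y},\frac{x\,dx}{y}\right)\]
identifies $J$ with a torus $\C^2/\Lambda$, and identifies the holomorphic differentials on $J$ with those on $\mcC$.

\bigskip\noindent
{\em Differential matrices.} A homomorphism $\phi$ from $J$ to the jacobian of a second such curve $\mcC'$, with coordinates $(z,t)$, is induced by the linear map of $\C^2$ whose matrix $D_\phi$ is given by
\[\phi^*\begin{pmatrix}dz/t\\ z\,dz/t\end{pmatrix}=D_\phi\begin{pmatrix}dx/y\\ x\,dx/y\end{pmatrix}.\]
Thus $D_\phi$ determines $\phi$, and composition corresponds to matrix multiplication. If the curves and $D_\phi$ are defined over $K$, then so is $\phi$, since its Galois conjugates have the same matrix.

\bigskip\noindent
{\em Theta divisors.} For a Weierstrass point $V$, the map $M\mapsto[M-V]$ embeds $\mcC$ in $J$. Its image $\Theta_V$ represents the canonical polarisation and has self-intersection $2$. By the formula for the Abel--Jacobi map, its tangent at $0$ is the line $u_2=x(V)u_1$. If $V'$ is another Weierstrass point, then $\Theta_{V'}$ is a translate of $\Theta_V$ by a point of order $2$, so $2\Theta_V-2\Theta_{V'}$ is principal, by the theorem of the square.

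\bigskip\noindent
{\em The Weil pairing.} The class of $\Theta_V$ is an alternating form $E\colon\Lambda\times\Lambda\rightarrow\Z$, and the Rosati involution is the adjoint for $E$. The Weil pairing on $J[2]$ is $e_2(\lambda/2,\mu/2)=(-1)^{E(\lambda,\mu)}$. The points of order $2$ correspond bijectively to the pairs $\{V,W\}$ of distinct Weierstrass points, via $[V-W]$. Two different points of order $2$ are orthogonal for $e_2$ exactly when their pairs are disjoint. A point of order $2$ lies on $\Theta_V$ exactly when its pair contains $V$.

\bigskip\noindent
{\em Correspondences.} Let $\Gamma\subset\mcC\times\mcC'$ be a curve whose projections $\pi_1,\pi_2$ are finite, and write $\Gamma(M)=\pi_{2*}\pi_1^*M$. There is a homomorphism $\phi$ with $\phi([M-N])=[\Gamma(M)-\Gamma(N)]$, and $\phi^*\omega$ is obtained by summing $\omega$ over the points of $\Gamma(M)$. If $\mcC'=\mcC$ and $\Gamma$ is symmetric in the two factors, then $\phi$ is fixed by the Rosati involution. Indeed, on differentials that involution is the adjoint for the form $\int_\mcC\omega\wedge\overline\eta$, and
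\[\int_\mcC\phi^*\omega\wedge\overline\eta=\int_\Gamma\pi_2^*\omega\wedge\pi_1^*\overline\eta=\int_\Gamma\pi_1^*\omega\wedge\pi_2^*\overline\eta=\int_\mcC\omega\wedge\overline{\phi^*\eta}.\]

\section{The Richelot isogeny}\label{rich}

We now define the Richelot isogeny, with the normalisation of~\cite{bending}, and find its differential matrix. Suppose that
\[F=\Delta G_0G_1G_2,\qquad G_i(X)=X^2-\alpha_iX+\beta_i.\]
Let $g$ be the matrix with rows $(\beta_i,-\alpha_i,1)$ for $i=0,1,2$, and let $\delta=\det g$. For $(i,j,k)$ a cyclic permutation of $(0,1,2)$, put $H_i=G_j'G_k-G_k'G_j$, that is,
\begin{equation}
H_i(Z)=(\alpha_j-\alpha_k)Z^2-2(\beta_j-\beta_k)Z+\alpha_k\beta_j-\alpha_j\beta_k.\label{H}
\end{equation}
If row $i$ of $g$ is replaced by $(Z^2,-2Z,1)$, the coefficient vector of $(X-Z)^2$, the determinant becomes $-H_i(Z)$. So Cramer's rule gives
\begin{equation}
\sum_{i=0}^2G_i(X)H_i(Z)=-\delta(X-Z)^2.\label{cramer}
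\end{equation}

Assume that $\delta\neq0$ and that $H_0H_1H_2$ is a sextic with distinct zeros; both conditions will be checked when they are needed. The {\em Richelot dual} of $\mcC$ is the curve
\[\widehat\mcC\colon\ \delta T^2=\Delta H_0(Z)H_1(Z)H_2(Z).\]
For $(x,y)$ on $\mcC$, consider the equations
\begin{equation}
\begin{aligned}
\Phi(x,z)&:=G_1(x)H_1(z)+G_2(x)H_2(z)=0,\\
yt&=\Delta G_1(x)H_1(z)(x-z).
\end{aligned}\label{corr}
\end{equation}
The first equates the rational functions $G_1(x)/G_2(x)$ and $-H_2(z)/H_1(z)$, both of degree $2$. So a general $(x,y)$ gives two solutions $(z_1,t_1),(z_2,t_2)$, with $z_1,z_2$ distinct and non-constant. They lie on $\widehat\mcC$: when $\Phi(x,z)=0$, (\ref{cramer}) gives $G_0(x)H_0(z)=-\delta(x-z)^2$, whence
\[y^2\Delta\prod_{i=0}^2H_i(z)=\delta\,\bigl(\Delta G_1(x)H_1(z)(x-z)\bigr)^2=y^2\delta t^2.\]
Thus (\ref{corr}) defines a correspondence $\Gamma\subset\mcC\times\widehat\mcC$. The homomorphism $\rho$ that it induces is the {\em Richelot isogeny}.

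To compare this with the formula in~\cite{bending}, let $W=(w,0)$ with $G_0(w)=0$. The divisor $\Gamma(W)$ lies over $z=w$, by (\ref{cramer}). It is stable under $t\mapsto-t$, because $\Gamma$ is stable under $(y,t)\mapsto(-y,-t)$. So it is canonical, and $\rho([(x,y)-W])=[(z_1,t_1)-(z_2,-t_2)]$, which is that formula.

\begin{prop}\label{richprop}
$D_\rho$ is the identity matrix.
\end{prop}
\pf On $\Gamma$, the partial derivative $\Phi_x$ equals $H_0(x)H_1(z)/G_2(x)$. Also, $\Phi(x,x)=-G_0(x)H_0(x)$ by (\ref{cramer}). Hence, on $\Gamma$,
\[\frac{dz}{t}=-\frac{\Phi_x}{\Phi_z}\cdot\frac{y\,dx}{\Delta G_1(x)H_1(z)(x-z)}=\frac{\Phi(x,x)}{(x-z)\Phi_z(x,z)}\cdot\frac{dx}{y}.\]
For $m=0,1$, the partial fraction expansion of $Z^m/\Phi(x,Z)$, evaluated at $Z=x$, reads
\[\frac{x^m}{\Phi(x,x)}=\sum_{n=1}^2\frac{z_n^m}{(x-z_n)\Phi_z(x,z_n)}.\]
Therefore $\sum_nz_n^m\,dz_n/t_n=x^m\,dx/y$.
\finpf

\section{Curves with $\protect\sqrt2$ Multiplication}\label{root2}

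This section is devoted to Bending's theorem, which we state as follows:

\begin{theorem}\label{main}
Suppose that $\mcC$ is a curve of genus $2$ over $K$, and that $\varepsilon$ is a $\sqrt2$ multiplication of its jacobian which is defined over $K$ and fixed by the Rosati involution. Then $\mcC$ has a model over $K$ of the form
\begin{equation}
Y^2=\Delta\prod_{i=0}^2G_i(X),\qquad G_i(X)=X^2-\alpha_iX+P\alpha_i^2+Q\alpha_i+R,\label{family}
\end{equation}
with $\Delta,P\in K^*$, $Q,A\in K$, and
\begin{gather}
\prod_{i=0}^2(X-\alpha_i)=X^3+AX^2+BX+C,\label{cubic}\\
R=4P,\qquad B=\frac{Q(PA-Q)+4P^2+1}{P^2},\qquad C=\frac{4(PA-Q)}{P}.\label{param}
\end{gather}
On this model $\varepsilon=\iota^{-1}\rho$, where $\rho$ is the Richelot isogeny and
\[\iota\colon(x,y)\mapsto\left(\frac2x,\frac{4y}{x^3}\right)\]
is an isomorphism onto the Richelot dual (we write $\iota$ for the induced isomorphism of jacobians too).

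Conversely, for every curve of genus $2$ of this form, $\iota$ is an isomorphism onto the Richelot dual, and $\iota^{-1}\rho$ is a $\sqrt2$ multiplication which is defined over $K$ and fixed by the Rosati involution.
\end{theorem}

In~\cite{bending} the conclusion is $\varepsilon=\pm\iota^{-1}\rho$; our choice of model gives the plus sign. The proof rests on three lemmas. The first two lead from $\varepsilon$ to (\ref{key}), and the third from (\ref{key}) to (\ref{param}). We put
\[D=\begin{pmatrix}0&-1\\-2&0\end{pmatrix}.\]

\begin{lemma}\label{tors}
Let $\varepsilon$ be a $\sqrt2$ multiplication of $J$ fixed by the Rosati involution. Then $\varepsilon^*E=2E$, and $\ker\varepsilon=\{0,d_0,d_1,d_2\}$, where the $d_i$ are points of order $2$ whose pairs $S_i$ are disjoint. If $W\in S_i$ and $V\in S_j$, then $\varepsilon([V-W])=d_k$.
\end{lemma}
\pf Since $\varepsilon$ is self-adjoint and $E$ is alternating, $E(\varepsilon\lambda,\varepsilon\mu)=2E(\lambda,\mu)$ and $E(\lambda,\varepsilon\lambda)=0$. So
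\[e_2(\varepsilon a,\varepsilon b)=1,\qquad e_2(a,\varepsilon a)=1\qquad(a,b\in J[2]).\]
As $\varepsilon$ is surjective with square $[2]$, we have $\ker\varepsilon=\varepsilon(J[2])$. Being both the kernel and the image of $\varepsilon$ on $J[2]$, this group has order $4$. By the first equation, the $S_i$ are disjoint. For $a=[V-W]$, the point $\varepsilon a$ is one of $d_0,d_1,d_2$. By the second equation, its pair is disjoint from $\{V,W\}$, so it is $d_k$.
\finpf

\begin{lemma}\label{harm}
In the situation of Lemma~\ref{tors}, suppose that $\mcC$ is given by $Y^2=F(X)$ with $F$ a sextic, and that $D_\varepsilon=D$. Let $X^2-\alpha_iX+\beta_i$ be the factor of $F$ which vanishes on $S_i$. Then (\ref{key}) holds.
\end{lemma}
\pf Write $S_i=\{W,W'\}$ and $S_j=\{V,V'\}$, with $x$-coordinates $w,w'$ and $v,v'$. Consider the map
\[f\colon\mcC\rightarrow J,\qquad f(M)=\varepsilon([M-W])=\varepsilon([M-W']).\]
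By Lemma~\ref{tors}, it sends $S_i$, $S_k$, $S_j$ to $0$, $d_j$, $d_k$ respectively. The curve $\Theta_V$ contains $0$ and $d_j$ but not $d_k$. So $f^*\Theta_V$ is a well-defined effective divisor containing the four points of $S_i\cup S_k$. Its degree is $\Theta_W\cdot\varepsilon^*\Theta_V=2\,\Theta_W\cdot\Theta_V=4$. The same applies to $V'$, so
\begin{equation}
f^*\Theta_V=\sum_{M\in S_i\cup S_k}M=f^*\Theta_{V'}.\label{four}
\end{equation}
Let $h$ be a function on $J$ with divisor $2\Theta_V-2\Theta_{V'}$. By (\ref{four}), $h\circ f$ has neither zeros nor poles, so it is constant.

We evaluate this constant at $W$ and at $W'$. Near $0$, the curves $\Theta_V$ and $\Theta_{V'}$ have local equations
\[\theta=u_2-vu_1+\cdots,\qquad\theta'=u_2-v'u_1+\cdots,\]
where the dots are terms of higher order, and $h=\gamma\cdot(\theta/\theta')^2$ with $\gamma$ holomorphic and $\gamma(0)\neq0$. Take $s=\int_Wdx/y$ as a local parameter at $W$. Then $[M-W]=(s,ws)+O(s^2)$, and applying $D$ gives $f(M)=(-ws,-2s)+O(s^2)$. Hence
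\[\theta\circ f=(vw-2)s+O(s^2),\qquad\theta'\circ f=(v'w-2)s+O(s^2).\]
Both coefficients of $s$ are non-zero, since $W$ has multiplicity $1$ in (\ref{four}). The same calculation applies at $W'$. Therefore
\[(h\circ f)(W)=\gamma(0)\,r(w)^2,\qquad(h\circ f)(W')=\gamma(0)\,r(w')^2,\]
where $r(X)=(vX-2)/(v'X-2)$. So $r(w)^2=r(w')^2$. But $r$ is a M\"obius transformation, as $v\neq v'$, so $r(w)\neq r(w')$. It follows that $r(w)+r(w')=0$. Clearing denominators,
\[0=2vv'ww'-2(v+v')(w+w')+8=2(\beta_i\beta_j-\alpha_i\alpha_j+4),\]
which is (\ref{key}).
\finpf

\begin{lemma}\label{alg}
Let $\alpha_0,\alpha_1,\alpha_2\in\C$ be distinct, and define $A,B,C$ by (\ref{cubic}). Let $P,Q,R\in\C$ and $\beta_i=P\alpha_i^2+Q\alpha_i+R$. Then (\ref{key}) holds if and only if $P\neq0$ and (\ref{param}) holds.
\end{lemma}
\pf Put $\kappa_{ij}=\alpha_i\alpha_j-\beta_i\beta_j$ and
\begin{align*}
p(X)&=(PX^2+QX+R)(PX+PA-Q)+X\\
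&=P^2X^3+P^2AX^2+\bigl(Q(PA-Q)+PR+1\bigr)X+R(PA-Q).
\end{align*}
Thus $p(\alpha_i)=\beta_i(P\alpha_i+PA-Q)+\alpha_i$. From the definition of the $\beta_i$ and from $\alpha_j+\alpha_k=-A-\alpha_i$, we have
\begin{align*}
\beta_k-\beta_j&=(\alpha_j-\alpha_k)(P\alpha_i+PA-Q),\\
\alpha_i\beta_j-\alpha_j\beta_i&=(\alpha_i-\alpha_j)(R-P\alpha_i\alpha_j).
\end{align*}
These give, respectively,
\begin{align}
\kappa_{ij}-\kappa_{ik}&=(\alpha_j-\alpha_k)\,p(\alpha_i),\label{id1}\\
\beta_j\,p(\alpha_i)-\beta_i\,p(\alpha_j)&=(\alpha_i-\alpha_j)(R-P\kappa_{ij}).\label{id2}
\end{align}

Suppose that every $\kappa_{ij}$ is $4$. Then $p$ vanishes at each $\alpha_i$ by (\ref{id1}), and so $R=4P$ by (\ref{id2}). If $P$ were zero, we would have $R=0$ and $p=(1-Q^2)X$, hence $Q^2=1$ and $\kappa_{ij}=0$. So $P\neq0$ and $p=P^2\prod(X-\alpha_i)$. Comparing coefficients gives (\ref{param}).

Conversely, if $P\neq0$ and (\ref{param}) holds, then $p=P^2\prod(X-\alpha_i)$, and (\ref{id2}) gives $\kappa_{ij}=R/P=4$.
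\finpf

\pf {\bf(of Theorem~\ref{main})} We will construct the model, then prove the converse, and finally identify $\varepsilon$.

\bigskip\noindent
The map $\varepsilon^*$ acts on the two-dimensional space of holomorphic differentials defined over $K$, and its square is $2$. It is not a scalar, since no lattice is stable under multiplication by the real number $\sqrt2$. Choose $\omega$ in this space so that $\omega$ and $\varepsilon^*\omega$ are independent and neither vanishes at a Weierstrass point. This excludes only finitely many lines, and $K$ is infinite. Put
\[x=-\frac{\varepsilon^*\omega}{\omega},\qquad y=\frac{dx}{\omega}.\]
Then $x$ is a hyperelliptic double cover, unramified over $0$ and $\infty$. The function $y$ is negated by the hyperelliptic involution, and its divisor is the sum of the Weierstrass points minus three times the polar divisor of $x$. So $x,y$ give a model $Y^2=F(X)$ over $K$, where $F$ is a sextic and $F(0)\neq0$. Since $dx/y=\omega$ and $x\,dx/y=-\varepsilon^*\omega$, we have $D_\varepsilon=D$.

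By Lemmas~\ref{tors} and~\ref{harm}, $F=\Delta\prod(X^2-\alpha_iX+\beta_i)$, where $\Delta\in K^*$ and (\ref{key}) holds. The $\beta_i$ are non-zero, as $F(0)\neq0$. If $\alpha_j=\alpha_k$, then (\ref{key}) would give $\beta_i\beta_j=\beta_i\beta_k$, and $F$ would have a repeated factor. So the $\alpha_i$ are distinct, and there is a unique polynomial $PX^2+QX+R$ taking the value $\beta_i$ at $\alpha_i$ for each $i$. The group $\Gal(\overline K/K)$ preserves $\ker\varepsilon$, so it permutes the three pairs $(\alpha_i,\beta_i)$. Hence $P,Q,R,A\in K$. By Lemma~\ref{alg}, the model has the stated form.

\bigskip\noindent
For the converse, take any curve of genus $2$ of the stated form, and put $\beta_i=G_i(0)$. The $\alpha_i$ are distinct because the $G_i$ are, so (\ref{key}) holds by Lemma~\ref{alg}. No $\beta_i$ is zero, since otherwise $\alpha_i\alpha_j=4=\alpha_i\alpha_k$. Also, $\delta$ is $P$ times the Vandermonde determinant of the $\alpha_i$, so $\delta\neq0$.

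Multiplying (\ref{H}) by $\beta_i$ and using (\ref{key}), we get
\[\beta_iH_i(Z)=(\alpha_j-\alpha_k)(\beta_iZ^2-2\alpha_iZ+4).\]
In other words,
\begin{equation}
H_i(Z)=c_iZ^2G_i(2/Z),\qquad c_i=(\alpha_j-\alpha_k)/\beta_i\neq0.\label{self}
\end{equation}
In particular, $H_0H_1H_2$ is a sextic with distinct zeros, and \S~\ref{rich} applies. With $Z=2/U$, the identity (\ref{cramer}) becomes $4\sum c_iG_i(X)G_i(U)=-\delta(XU-2)^2$, that is,
\[4\,g^{\mathsf T}\diag(c_0,c_1,c_2)\,g=-\delta\,\diag(4,-4,1).\]
Taking determinants gives $4c_0c_1c_2=\delta$. So, for $(x,y)$ on the curve,
\[\Delta\prod_{i=0}^2H_i\left(\frac2x\right)=\frac{64c_0c_1c_2\,y^2}{x^6}=\delta\left(\frac{4y}{x^3}\right)^2,\]
and $\iota$ is an isomorphism onto the Richelot dual.

Now $\iota^*(dz/t)=-\frac12x\,dx/y$ and $\iota^*(z\,dz/t)=-dx/y$, so $D_\iota=D^{-1}$. By Proposition~\ref{richprop}, the differential matrix of $\iota^{-1}\rho$ is $D$. As $D$ is rational and $D^2=2$, this endomorphism is a $\sqrt2$ multiplication defined over $K$. Substituting $(z,t)=\iota(\tilde x,\tilde y)$ in (\ref{corr}) and using (\ref{self}), we see that it is induced by the correspondence
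\begin{gather*}
c_1G_1(x)G_1(\tilde x)+c_2G_2(x)G_2(\tilde x)=0,\\
y\tilde y=\Delta c_1G_1(x)G_1(\tilde x)(x\tilde x-2).
\end{gather*}
This is symmetric, so $\iota^{-1}\rho$ is fixed by the Rosati involution. The converse is proved.

\bigskip\noindent
Finally, on the model constructed at the start, $\varepsilon$ and $\iota^{-1}\rho$ both have differential matrix $D$, so they are equal.
\finpf

\begin{thebibliography}{99}
\bibitem{bending} P. R. Bending, {\em Curves of genus 2 with $\sqrt2$ multiplication}, arXiv:math/9911273 (1999).
\bibitem{thesis} P. R. Bending, {\em Curves of genus 2 with $\sqrt2$ multiplication}, doctoral thesis, University of Oxford (1998); cited as described in~\cite{bending}.
\bibitem{BW} C. Birkenhake and H. Wilhelm, {\em Humbert surfaces and the Kummer plane}, Trans. Amer. Math. Soc. {\bf 355} (2003), 1819--1841.
\bibitem{BM} J.-B. Bost and J.-F. Mestre, {\em Moyenne arithm\'etico-g\'eom\'etrique et p\'eriodes des courbes de genre 1 et 2}, Gaz. Math. {\bf 38} (1988), 36--64.
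\bibitem{CF} J. W. S. Cassels and E. V. Flynn, {\em Prolegomena to a Middlebrow Arithmetic of Curves of Genus 2}, London Math. Soc. Lecture Note Series {\bf 230}, Cambridge University Press (1996).
\bibitem{CFM} A. Cowan, S. Frengley and K. Martin, {\em Generic models for genus 2 curves with real multiplication}, arXiv:2403.03191 (2024).
\bibitem{DL} I. Dolgachev and D. Lehavi, {\em On isogenous principally polarized abelian surfaces}, arXiv:0710.1298 (2007).
\bibitem{GGG} E. Gonz\'alez-Jim\'enez, J. Gonz\'alez and J. Gu\`ardia, {\em Computations on modular Jacobian surfaces}, in Algorithmic Number Theory (ANTS V), Springer (2002); arXiv:2602.11766.
\bibitem{HS} K. Hashimoto and Y. Sakai, {\em On a versal family of curves of genus two with $\sqrt2$-multiplication}, RIMS K\^oky\^uroku Bessatsu {\bf B12} (2009), 249--261.
\bibitem{howe} E. W. Howe, {\em Infinite families of pairs of curves over $\mathbb Q$ with isomorphic Jacobians}, arXiv:math/0304471 (2003).
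\bibitem{humbert} G. Humbert, {\em Sur les fonctions ab\'eliennes singuli\`eres}, J. Math. Pures Appl. (5) {\bf 5} (1899), 233--350.
\bibitem{LB} H. Lange and C. Birkenhake, {\em Complex Abelian Varieties}, Grundlehren Math. Wiss. {\bf 302}, Springer (1992).
\bibitem{mumford} D. Mumford, {\em Tata Lectures on Theta II}, Progress in Mathematics {\bf 43}, Birkh\"auser (1984).
\end{thebibliography}
\end{document}
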